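\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Like}{{\cal L}}
\newcommand{\Cover}{{\cal N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Gaussian likelihood envelopes for RIFT:\\
exact posterior samples in an optimal number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fast gravitational-wave parameter inference relies on approximations whose
error for a given event is unknown. We replace the Gaussian likelihood fit of
low-latency RIFT by a Gaussian upper bound placed inside the extrinsic
integral. Given exact extrinsic integration and a bound on the curvature of
the waveform, the method returns exact, independent posterior samples for every
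data set, with or without precession and higher modes. For $k$ identifiable
intrinsic parameters and signal-to-noise ratio $\rho$, a bounded rejection cost
is reached, with high probability, after $r$ parallel rounds of
$O(\rho^{k/(2^{r+1}-2)})$ integrals, or after $\log_2\log_2\rho$ rounds of
bounded size. Both the exponent and the number of rounds are optimal for models
known only through evaluations and a curvature bound. The results are analytic,
and no timings are reported.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Much of what was learned from GW170817 depended on telescopes reaching the
source within hours \cite{GW170817}. With more candidates competing for
telescope time, observers need prompt estimates of position, distance, masses,
and spins. They must also act on those estimates before any slower analysis can
check them.

Rapid inference has advanced on several fronts. BAYESTAR localizes a source in
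seconds by holding the intrinsic parameters fixed \cite{Singer}. Reduced order
quadrature, relative binning, and multibanding make each likelihood call
cheaper \cite{ROQ,RelBin,Multiband}. Neural estimators analyze a binary neutron
star in about a second \cite{DingoBNS}, and GPU samplers have recently matched
that speed \cite{Yallup,Alvey}. Within RIFT \cite{Pankow,Lange,RIFT26}, latency
has been reduced by grid refinement \cite{Rose} and by the G-RIFT scheme of
Yelikar, Delfavero, and O'Shaughnessy \cite{GRIFT}. G-RIFT fits a Gaussian to
the marginal likelihood in three intrinsic coordinates, using two rounds of
$2\times10^3$ evaluations. It passed a probability-probability (PP) test for
nonprecessing neutron stars, and its authors expect it to be least accurate for
weak signals.

None of these methods bounds the error of a finite run. Importance sampling
\cite{DingoIS} is correct asymptotically, but gives no warning of a mode that
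the proposal has missed. Closest to our aim, Ashton and Williams \cite{Ashton}
use a mixture of Fisher-matrix Gaussians for rejection sampling. They estimate
the rejection constant from a preliminary batch of draws, and they point out
that their search is not guaranteed to find every mode.

Here we show that the Gaussian step of G-RIFT can be made exact, and we
determine how many rounds it needs. We linearize the waveform on a cell of
intrinsic parameters and enlarge the noise covariance to absorb the remainder.
This gives a Gaussian that lies above the likelihood throughout the cell,
whatever the data, and rejection sampling then removes the approximation. For
$k$ intrinsic parameters and signal-to-noise ratios (SNRs) up to $\rho$, one
round of $O(\rho^{k/2})$ extrinsic integrals gives a bounded mean rejection
cost, with no assumption on the shape of the posterior. For identifiable
sources, $r$ rounds lower the exponent to $k/(2^{r+1}-2)$. A matching lower
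bound shows that this exponent cannot be improved in general.

Several ingredients are borrowed. Rejection envelopes are refined adaptively in
Refs.~\cite{Gilks,Martino,Sainudiin,OSstar,Astar}; of these,
Ref.~\cite{Martino} replaces scalar nonlinearities by linear functions, and
Ref.~\cite{Sainudiin} uses interval enclosures. Linearized waveforms underlie
the Fisher approximation \cite{Cutler}, and model error is commonly absorbed
into the noise covariance \cite{Kaipio,MooreGair}. Our refinement converges
quadratically for the same reason as the interval Newton method \cite{Moore}.
Trade-offs between rounds and queries are known for other problems
\cite{Valiant,Perchet,Branzei}. Our contribution is the use of the enlarged
covariance as an envelope with a known mean cost, together with the matching
upper and lower bounds for posterior sampling.

Section~\ref{sec:Methods} reviews RIFT, constructs the envelope, and specifies
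the algorithm and the source population. Section~\ref{sec:results} proves
exactness, the cost bounds, and their optimality.

The advance over the fastest existing codes lies in what is guaranteed. We have
not implemented the method, and we do not claim to beat their wall-clock times.

\section{Methods}
\label{sec:Methods}

\subsection{RIFT review}

Write the whitened data from all detectors as $d=h(\lambda,\theta)+z\in\R^n$,
with $z$ standard normal. The intrinsic parameters are $\lambda\in\R^k$ and the
extrinsic parameters are $\theta$. The network SNR is the Euclidean norm $|h|$.
The likelihood ratio and the evidence are
\begin{align}
\ln\Like(\lambda,\theta)&=\tfrac12|d|^2-\tfrac12|d-h(\lambda,\theta)|^2,\\
Z&=\int\Like(\lambda,\theta)\,p(\lambda)p(\theta)\,d\lambda\,d\theta .
\end{align}

In each round, RIFT integrates $\Like$ over $\theta$ at many values of
$\lambda$ in parallel. It fits the results and uses the fit to place the next
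round. The integrals are affordable because $h=R_\theta u(\lambda)$, where $u$
lists the harmonic modes and $R_\theta$ is linear. Inner products of such
signals with the data, and with one another, are assembled for any $\theta$
from precomputed mode overlaps \cite{Pankow}.

We call one extrinsic integral, with the ability to draw $\theta$ from its
integrand, a \emph{job}. Like Ref.~\cite{GRIFT}, we measure cost by the number
of rounds and the number of jobs per round. Jobs are treated as exact, and
Proposition~\ref{prop:robust} covers Monte Carlo integration. The proofs allow
any division of the parameters between $\lambda$ and $\theta$. If all of them
are placed in $\lambda$, no numerical integration remains.

\subsection{Gaussian envelopes for RIFT}

Let $C$ be a cell of intrinsic parameters. An \emph{enclosure} on $C$ consists
of a waveform $h_C(\lambda,\theta)$ that is affine in $\lambda$, a matrix
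$B(\theta)$ with $n$ rows, and a number $\kappa(\theta)>0$. We require
$\|B\|_F\le\kappa$ in the Frobenius norm, and
\begin{equation}
h(\lambda,\theta)-h_C(\lambda,\theta)\in\{By:|y|\le1\}
\label{eq:enclosure}
\end{equation}
for all $\lambda\in C$ and all $\theta$. The data play no part in this
definition. Put $\Sigma=I+BB^T/\kappa$ and
\begin{equation}
\ln G_C=\frac{|d|^2+\kappa}{2}-\frac12(d-h_C)^T\Sigma^{-1}(d-h_C).
\label{eq:G}
\end{equation}
At fixed $\theta$, this is a concave quadratic in $\lambda$.

Let $\phi$ be the standard normal density on $\R^n$, and let
$\langle F\rangle_0=\int F\phi$ denote an average over data containing only
noise.

\begin{lemma}
\label{lem:env}
(a) For every $d$, every $\theta$, and every $\lambda\in C$, we have
$\Like\le G_C$.

(b) For every $\lambda\in\R^k$ and every $\theta$, the function
$d\mapsto G_C\phi$ is a normal density with mean $h_C$ and covariance
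$\Sigma$, multiplied by a constant no larger than $e^{\kappa}$. The eigenvalues
of $\Sigma$ lie in $[1,1+\kappa]$.
\end{lemma}

\begin{proof}
Completing the square gives, for any $v\in\R^n$,
\begin{equation}
\min_y\left(|v-By|^2+\kappa|y|^2\right)=v^T\Sigma^{-1}v .
\end{equation}
Take $v=d-h_C$ and insert the $y$ supplied by Eq.~\eqref{eq:enclosure}. This
gives $v^T\Sigma^{-1}v\le|d-h|^2+\kappa$, which is (a). The constant in (b) is
$e^{\kappa/2}(\det\Sigma)^{1/2}$. The matrix $\Sigma-I$ is positive
semidefinite with trace $\|B\|_F^2/\kappa\le\kappa$. This bounds its
eigenvalues and gives $\ln\det\Sigma\le\kappa$.
\end{proof}

Enclosures follow from Taylor's theorem. Suppose that $C$ is convex, contains
$\lambda_C$, and lies in the ellipsoid $\lambda=\lambda_C+Ax$, $|x|\le1$, with
$A$ invertible. Expand to any order $t\ge1$:
\begin{equation}
h=h_0+Jx+\sum_{j=2}^{t}B_j\,x^{\otimes j}+h_{\rm rem},
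\qquad |h_{\rm rem}|\le\epsilon .
\end{equation}
Here $B_j$ is the $n\times k^j$ matrix of $j$th derivatives divided by $j!$.
Set $h_C=h_0+Jx$ and $B_{t+1}=\epsilon I$. Then $h-h_C=\sum_jB_jy_j$ with every
$|y_j|\le1$.

We merge these terms by the usual outer bound on a sum of ellipsoids
\cite{Schweppe}. Drop any vanishing block, and put $\beta_j=\|B_j\|_F$ and
$\beta=\sum_j\beta_j$. Let $B$ have the column blocks
$(\beta/\beta_j)^{1/2}B_j$, and let $y$ have the blocks
$(\beta_j/\beta)^{1/2}y_j$. Then $By=h-h_C$, $|y|\le1$, and $\|B\|_F=\beta$.
We may therefore use any positive
\begin{equation}
\kappa\ge\sum_{j=2}^{t}\|B_j\|_F+\epsilon\sqrt n .
\label{eq:kappa}
\end{equation}
On a cube of side $s$, bounded derivatives give $\|B_j\|_F=O(\rho s^j)$ and
$\epsilon=O(\rho s^{t+1})$. Hence $\kappa=O(\rho s^2)$. Two derivatives are
enough, while a larger $t$ moves the factor $\sqrt n$ to higher order in $s$.

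The mismatch across a cell is proportional to $s^2$. Thus $\kappa\sim1$ allows
a mismatch of order $1/\rho$, whereas resolving the posterior with point
templates requires $1/\rho^2$.

Each Taylor coefficient of $h$ is $R_\theta$ applied to the corresponding
coefficient of $u$. Also, $\Sigma$ is a multiple of the identity plus a
low-rank matrix built from these coefficients. By the Woodbury identity,
Eq.~\eqref{eq:G} requires only $|d|^2$ and RIFT's usual overlaps, computed for
a longer list of modes. Its cost per value of $\theta$ does not depend on the
signal duration.

\subsection{Low-latency envelope strategy}
\label{sec:strategy}

Each job serves one region of intrinsic parameters, through a function
$q(\lambda,\theta)$ that is at least $p(\lambda)\Like$ on that region. It
returns the \emph{mass}
\begin{equation}
U=\int q(\lambda,\theta)\,p(\theta)\,d\lambda\,d\theta
\end{equation}
and draws from the density $q\,p(\theta)/U$. We use two kinds of job.

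A \emph{Gaussian job} serves a cell $C$ on which $p(\lambda)\le p_C$. It takes
\begin{equation}
q=p_C\,e^{k(1-|x|^2)/2}\,G_C ,\qquad x\in\R^k .
\end{equation}
The factor in front of $G_C$ is at least $p(\lambda)$ on $C$, and its integral
over $\lambda$ is
\begin{equation}
w_C=p_C\,|\det A|\,(2\pi e/k)^{k/2}.
\end{equation}
For a cube of side $s$ we take $A=\tfrac12s\sqrt k\,I$, so that
$w_C=p_Cs^k(\pi e/2)^{k/2}$. Given $\theta$, the coordinate $x$ is normal with
precision $\Gamma$ and mean $\bar x$, where
\begin{equation}
\Gamma=kI+J^T\Sigma^{-1}J,\qquad
\Gamma\bar x=J^T\Sigma^{-1}(d-h_0).
\end{equation}
The extrinsic integrand is therefore explicit:
\begin{equation}
\int q\,d\lambda=
w_C\,G_C(\lambda_C,\theta)\,
\frac{e^{\bar x^T\Gamma\bar x/2}}{\sqrt{\det(\Gamma/k)}} .
\end{equation}
Because $\bar x$ and $\Gamma$ depend on $\theta$, the proposal for $\lambda$ is
a continuous mixture of Gaussians. It can be skewed or multimodal.

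A \emph{profile job} serves a closed box $F\subset C$. If $p(\lambda)\le\bar p$,
it takes
\begin{equation}
q=\bar p\,\mathbf 1_F(\lambda)\max_{\lambda'\in F}G_C(\lambda',\theta).
\end{equation}
The maximization is a convex quadratic program in $k$ variables, and we break
ties by a fixed rule.

\emph{Sampling.} Suppose the regions of the jobs partition the support of
$p(\lambda)$, apart from boundaries. Choose job $i$ with probability
proportional to $U_i$ and draw $(\lambda,\theta)$ from it. Reject the draw if
$\lambda$ lies outside region $i$. Otherwise accept it with probability
$p(\lambda)\Like/q_i$. A proposal needs at most one ordinary likelihood call,
and all proposals can be tested in parallel.

\emph{Refinement.} Scale the intrinsic domain to $[0,1]^k$. Distances between
intrinsic points are measured in the maximum norm. Choose an integer $m$, sides
$s_1\ge\dots\ge s_r$ that are powers of $1/2$, and radii $0<a_j\le s_j/2$ for
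$j<r$. At first, all grid cubes of side $s_1$ are \emph{active}. Each round
$j<r$ has three steps.
\begin{enumerate}
\item Run a profile job on every active cube. Keep the $2^km$ cubes of largest
mass, or all of them if there are fewer, and \emph{retire} the rest.
\item For each kept cube $C$, draw one $\theta$ from its job. Let $\hat\lambda$
maximize $G_C(\cdot,\theta)$ on $C$.
\item The subcubes of $C$ of side $s_{j+1}$ that meet the open window
$\|\lambda-\hat\lambda\|_\infty<2a_j$ become active in the next round. They
form a box. Divide the rest of $C$ into at most $2k$ boxes and retire them.
Their profile jobs use $G_C$ and run during the next round.
\end{enumerate}
Round $r$ runs a Gaussian job on every active cube. These cubes and the retired
regions partition the domain, and we sample from all of them. No region is ever
discarded.

\subsection{Population of events}
\label{sec:pop}

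As in a PP test, we assess cost on sources $(\lambda_*,\theta_*)$ drawn from
the prior and observed in Gaussian noise. Write $h_*$ and $\Like_*$ for the
signal and the likelihood at the source. The data have density $Z\phi$ over the
population, and density $\Like_*\phi$ for a given source. For any $F(d)\ge0$ it
follows that
\begin{equation}
\E[F/Z]=\langle F\rangle_0,\qquad
\E[F/\Like_*\mid\lambda_*,\theta_*]=\langle F\rangle_0 .
\label{eq:null}
\end{equation}

For results stated on cubes, we assume $p(\lambda)\le\bar p$ and $|h|\le\rho$.
We use $p_C=\bar p$, and we assume that each grid cube of side $s$ has a
data-independent enclosure with
\begin{equation}
\kappa=c\rho s^2 ,
\label{eq:curv}
\end{equation}
as provided by Eq.~\eqref{eq:kappa}. Only the enclosures of active cubes are
ever computed. Statements about large $\rho$ refer to a fixed model whose
amplitude is scaled by $\rho$, so that $c$ is constant.

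The rates for several rounds need one more condition. A source is
\emph{$(\gamma,m)$-regular} if there is a set $X$ of at most $m$ intrinsic
points, mutually at least $\gamma$ apart, such that
\begin{equation}
|h(\lambda,\theta)-h_*|\ge\gamma\rho\,\dist(\lambda,X)
\quad\text{for all }\lambda,\theta .
\label{eq:regular}
\end{equation}
This condition is unchanged by scaling the amplitude. It permits multiple
modes, peaks on a prior boundary, and any degeneracy among the extrinsic
parameters.

For example, let $h$ be continuously differentiable on a compact parameter
space. Suppose that finitely many parameter values produce $h_*$, each with a
nonsingular Fisher matrix, and let $X$ consist of their intrinsic parts. For
small $\gamma$, Eq.~\eqref{eq:regular} holds near these values by
linearization, and elsewhere by compactness.

\section{Results}
\label{sec:results}

\subsection{Assessing reliability of inferences}

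\begin{theorem}
\label{thm:exact}
For every $d$, the accepted points are independent draws from the joint
posterior $\Like\,p(\lambda)p(\theta)/Z$. The number of proposals per accepted
point is geometric with mean
\begin{equation}
T=\sum_iU_i/Z .
\end{equation}
This holds conditionally on the partition, however it was chosen.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:env}(a), the acceptance probability never exceeds one. A point
in region $i$ is proposed and accepted with density
\begin{equation}
\frac{U_i}{\sum_lU_l}\,\frac{q_i\,p(\theta)}{U_i}\,
\frac{p(\lambda)\Like}{q_i}
=\frac{\Like\,p(\lambda)p(\theta)}{\sum_lU_l}.
\label{eq:accept}
\end{equation}
This is the posterior density divided by $T$, and proposals are independent.
\end{proof}

A weak signal, an unexpected mode, or an unlucky refinement can therefore
change the cost but cannot bias the samples. The acceptance fraction of $M$
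proposals, multiplied by $\sum_iU_i$, is also an unbiased estimate of $Z$, with
relative variance $(T-1)/M$.

In practice, derivative bounds may be unavailable, and RIFT integrates by
importance sampling. The next result covers each of these situations.

\begin{proposition}
\label{prop:robust}
(a) Suppose Eq.~\eqref{eq:enclosure} fails on a set ${\cal B}$ of parameters,
and cap the acceptance probability at one. The total variation distance between
the output and the posterior is then at most the posterior probability of
${\cal B}$. For cells and enclosures fixed in advance, its population average
is at most the prior probability of ${\cal B}$.

(b) Suppose the enclosures hold, but proposals $(i,\lambda,\theta)$ carry
importance weights $\omega$ for the measure $q_i\,p(\theta)$. Multiplying each
weight by its acceptance probability gives valid importance weights for
$\Like\,p(\lambda)p(\theta)$. The efficiency $(\E\omega)^2/\E\omega^2$, at fixed
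data, decreases by at most a factor $T^2$.
\end{proposition}

\begin{proof}
(a) Let $f=\Like\,p(\lambda)p(\theta)$. The output density is proportional to a
function $f'\le f$ that equals $f$ outside ${\cal B}$. Its integral $Z'$ is at
most $Z$, so
\begin{equation}
\int\Big(\frac fZ-\frac{f'}{Z'}\Big)_+
\le\int\frac{f-f'}{Z}\le\int_{\cal B}\frac fZ .
\end{equation}
The population average of the posterior is the prior.

(b) Validity follows from Eq.~\eqref{eq:accept}. The mean weight changes from
$\sum_iU_i$ to $Z$. No weight increases, so the second moment cannot increase.
\end{proof}

Part (a) allows a fixed bank to be certified without derivative bounds. Suppose
$n_0$ fresh prior draws all satisfy Eq.~\eqref{eq:enclosure}. Since
$(1-3/n_0)^{n_0}<0.05$, the mean total variation error is then below $3/n_0$
with 95\% confidence. This check uses only noise-free waveforms. It controls
the full joint posterior, whereas a PP plot tests one-dimensional calibration.

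\subsection{Assessing inference timescales}

We begin with a single round, for which no regularity is needed.

\begin{theorem}
\label{thm:one}
For Gaussian jobs on cells and enclosures fixed in advance,
\begin{equation}
\E\,T\le\sum_Cw_C\int e^{\kappa_C(\theta)}p(\theta)\,d\theta .
\label{eq:meanT}
\end{equation}
In particular, under Eq.~\eqref{eq:curv}, one round of
$\lceil\sqrt{c\rho}\,\rceil^k$ jobs achieves, for every $\rho$,
\begin{equation}
\E\,T\le T_0\equiv e\,\bar p\,(\pi e/2)^{k/2}.
\end{equation}
\end{theorem}

\begin{proof}
Equation~\eqref{eq:null} gives $\E\,T=\sum_C\langle U_C\rangle_0$.
Lemma~\ref{lem:env}(b) gives $\langle G_C\rangle_0\le e^{\kappa_C}$ for all
$\lambda$ and $\theta$, and integrating yields Eq.~\eqref{eq:meanT}. Cubes of
side $1/\lceil\sqrt{c\rho}\,\rceil$ have $\kappa\le1$ and
$\sum_Cw_C=\bar p(\pi e/2)^{k/2}$.
\end{proof}

For three intrinsic parameters with a uniform prior, $T_0<24$ proposals per
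exact sample. The bound includes weak and degenerate events. If only detected
events are analyzed, it is divided by the detected fraction of the population.

Now consider $r$ rounds, and put $\kappa_j=c\rho s_j^2$. Let $\Cover$ be the
number of balls of unit radius needed to cover the set of all signals. For
$0<\delta<1$ define
\begin{align}
\Lambda&=\ln\frac{3e^5\,r\,\bar p\,\Cover\,(\rho+\kappa_1+1)^k}{\delta^2},
\label{eq:Lambda}\\
\zeta_j&=\max(\kappa_j,\Lambda).
\end{align}
Since $\bar p\ge1$, we have $\Lambda>6$. Call a source \emph{resolved} if there
is a set $X$ of at most $m$ points, mutually at least $2s_1$ apart, such that
for every $j<r$ and all $\lambda,\theta$,
\begin{equation}
\dist(\lambda,X)\ge a_j\ \Longrightarrow\
|h(\lambda,\theta)-h_*|\ge5\zeta_j .
\label{eq:resolved}
\end{equation}
The algorithm does not need to know $X$.

\begin{theorem}
\label{thm:rounds}
The refinement strategy uses $s_1^{-k}$ jobs in the first round and at most
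\begin{equation}
2^km\left[(4a_j/s_{j+1}+2)^k+2k\right]
\label{eq:count}
\end{equation}
jobs in round $j+1$. The probability that the source is resolved and yet
\begin{equation}
T>1+\bar p\,(\pi e/2)^{k/2}e^{\kappa_r}/\delta
\end{equation}
is at most $4\delta$.
\end{theorem}

\begin{proof}
An interval of length $4a_j$ meets at most $4a_j/s_{j+1}+2$ grid intervals,
which gives Eq.~\eqref{eq:count}. Write $T=(U_{\rm act}+U_{\rm ret})/Z$,
separating the final active cubes from the retired regions. The bound on
$U_{\rm ret}$ adapts the covering and testing argument used for posterior
contraction \cite{GGV}.

\emph{Step 1: the active mass.} $U_{\rm act}$ is at most the total mass that
Gaussian jobs on all cubes of side $s_r$ would have. By
Eq.~\eqref{eq:meanT} and Markov's inequality,
\begin{equation}
U_{\rm act}/Z\le\bar p\,(\pi e/2)^{k/2}e^{\kappa_r}/\delta
\end{equation}
except with probability $\delta$.

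\emph{Step 2: the evidence is not too small.} Use the cover to divide the
parameter space into at most $\Cover$ sets of prior probability $P_l>0$, within
each of which any two signals differ by at most $2$. Fix a source in set $l$.
Let $h'$, with likelihood $\Like'$, be drawn from the prior restricted to that
set. Then $Z\ge P_l\,\E_{h'}\Like'$, and Jensen's inequality gives
\begin{equation}
\Like_*/Z\le P_l^{-1}\,\E_{h'}[\Like_*/\Like'] .
\end{equation}
The noise average of $\Like_*/\Like'$ is $e^{|h_*-h'|^2}\le e^4$. Averaging
over sources gives $\E[\Like_*/Z]\le e^4\Cover$. Except with probability
$\delta$, therefore,
\begin{equation}
Z\ge\tau\Like_*,\qquad \tau=\delta/(e^4\Cover).
\label{eq:Zlow}
\end{equation}

\emph{Step 3: reduction to distant points.} Fix a resolved source and a round
$j<r$. Call $\lambda$ \emph{far} if $\dist(\lambda,X)\ge a_j$, and \emph{near}
otherwise. For each cube $C$ of side $s_j$ define
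\begin{equation}
V_C=\bar p\,s_j^k\int p(\theta)
\max_{\text{far }\lambda\in C}G_C(\lambda,\theta)\,d\theta ,
\end{equation}
with $V_C=0$ if $C$ has no far point. Let $V_j$ be the sum of $V_C$ over all
cubes of this side, active or not.

Because $2a_j\le s_j$, at most $2^km$ cubes contain a near point. Every other
active cube has mass $U_C=V_C$. We keep the $2^km$ heaviest cubes, so the cubes
retired whole have total mass at most $V_j$.

Next consider a kept cube $C$. Whenever $\hat\lambda$ is far, the maximum of
$G_C$ over $C$ equals its maximum over far points. This happens with
probability at most $V_C/U_C$, and the retired boxes then have total mass at
most $U_C$.

Suppose instead that $\hat\lambda$ is near. Only one point of $X$ is closer
than $a_j$ to $C$, because $s_j+2a_j\le2s_1$. All near points of $C$ therefore
lie in the open window about $\hat\lambda$. The retired boxes contain only far
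points, and their total mass is at most $V_C$.

The boxes retired from $C$ thus have mean mass at most $2V_C$. Summing over
cubes and rounds,
\begin{equation}
\E[U_{\rm ret}\mid d,\lambda_*,\theta_*]\le3\sum_{j<r}V_j .
\label{eq:ret}
\end{equation}

\emph{Step 4: distant points have little mass.} Let $v_l$ be the centers of the
cover, and put $\nu=\sqrt{2\ln(\Cover/\delta)}\le\sqrt{2\Lambda}$. Let
${\cal A}$ be the set of data for which
\begin{equation}
(d-h_*)\cdot(v_l-h_*)\le\nu\,|v_l-h_*|\quad\text{for all }l .
\end{equation}
The data fall outside ${\cal A}$ with probability at most
$\Cover e^{-\nu^2/2}=\delta$.

Fix $C$ and $\theta$, and regard $G_C$ as a function $G(\mu)$ of $\mu=h_C$. The
point $\mu$ ranges over an affine space $H$ of dimension at most $k$. Let
$S\subset H$ be the image of the far points of $C$, and let $S'$ be its unit
neighborhood in $H$.

Take $\xi$ uniform in the unit ball parallel to $H$, whose volume we call
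$\Omega$. Since $\Sigma\ge I$, the mean of $\ln G(\mu+\xi)$ is at least
$\ln G(\mu)-\frac12$. Jensen's inequality gives
\begin{equation}
\max_SG\le\frac{e^{1/2}}{\Omega}\int_{S'}G(\mu)\,d\mu .
\label{eq:maxint}
\end{equation}
(If $H$ is a point, use counting measure.) All points of $S'$ have norm at most
$\rho+\kappa_j+1$. Its volume is therefore at most
$\Omega(\rho+\kappa_1+1)^k$.

Write $\zeta=\zeta_j$. Any $\mu\in S'$ lies within $\kappa_j+1$ of a signal
$h(\lambda,\theta)$ with $\lambda$ far, and that signal lies within $1$ of some
$v_l$. By Eq.~\eqref{eq:resolved}, $|v_l-h_*|\ge5\zeta-1$. The component of
$\mu-h_*$ along $v_l-h_*$ is therefore at least
\begin{equation}
(5\zeta-1)-(\kappa_j+2)\ge4\zeta-3 .
\end{equation}
For $d\in{\cal A}$, the same component of $d-h_*$ is at most $\nu$. Since
$\zeta\ge\Lambda>6$, we have $4\zeta-3-\nu\ge2.9\,\zeta$ and
$1+\zeta\le7\zeta/6$. Lemma~\ref{lem:env}(b) and the normal tail bound give
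\begin{align}
\langle G(\mu)\mathbf 1_{\cal A}\rangle_0
&\le\exp\left[\kappa_j-\frac{(4\zeta-3-\nu)^2}{2(1+\zeta)}\right]\nonumber\\
&\le e^{\kappa_j-2\zeta}\le e^{-\Lambda}.
\end{align}
Insert this in Eq.~\eqref{eq:maxint}, integrate over $\theta$, and sum over
cubes. The result is
\begin{equation}
\langle V_j\mathbf 1_{\cal A}\rangle_0
\le\bar p\,e^{1/2}(\rho+\kappa_1+1)^ke^{-\Lambda}
\le\frac{\delta\tau}{3r}.
\end{equation}

\emph{Step 5: conclusion.} Equations~\eqref{eq:null} and \eqref{eq:ret} now give
$\E[\mathbf 1_{\cal A}U_{\rm ret}/\Like_*]\le\delta\tau$ for each resolved
source. By Markov's inequality and the bound on ${\cal A}$, we have
$U_{\rm ret}\le\tau\Like_*$ except with probability $2\delta$. Together with
Eq.~\eqref{eq:Zlow}, this gives $U_{\rm ret}\le Z$. Adding Step 1 proves the
bound on $T$, with total failure probability at most $4\delta$.
\end{proof}

Theorem~\ref{thm:rounds} holds at finite SNR. Choosing the schedule gives the
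advertised rates.

\begin{corollary}
\label{cor:rate}
Fix the model, $\gamma$, $m$, and $\delta$. For all sufficiently large $\rho$
and each $1\le r\le\lceil\log_2\log_2\rho\rceil$, there is an $r$-round schedule
with
\begin{equation}
N=O\big(\rho^{\,k/(2^{r+1}-2)}\big)
\label{eq:rate}
\end{equation}
jobs per round, for which the probability that the source is
$(\gamma,m)$-regular and $T>1+T_0/\delta$ is at most $4\delta$. The implied
constant depends only on $k,c,\gamma,m$. For $r=\lceil\log_2\log_2\rho\rceil$,
the number of jobs per round is bounded independently of $\rho$.
\end{corollary}

\begin{proof}
Put
\begin{equation}
b=\rho^{1/(2^{r+1}-2)},\quad
\sigma=\min\Big\{1,\frac\gamma2,\frac{\gamma}{10c},\frac1{\sqrt c}\Big\}.
\end{equation}
Let $s_j$ be the largest power of $1/2$ not exceeding $\sigma b^{1-2^j}$, and
let $a_j=5cs_j^2/\gamma$. Substitution gives
\begin{equation}
2a_j\le s_j,\quad 2s_1\le\gamma,\quad
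\frac{a_j}{s_{j+1}}\le b,\quad \kappa_r\le1 .
\end{equation}
The first round has at most $(2b/\sigma)^k$ jobs, and each later round has at
most $2^km[(4b+2)^k+2k]$. This proves Eq.~\eqref{eq:rate}.

For $j<r$ we have $\kappa_j\ge c\sigma^2\sqrt\rho/4$. On the other hand,
$\Lambda=O(\ln\rho)$. Indeed $\Cover\le(2\rho+1)^n$ always, and
$\Cover=O(\rho^{k+7})$ for a Lipschitz model with seven bounded extrinsic
parameters. For large $\rho$, then, $\zeta_j=\kappa_j$ and
$5\zeta_j=\gamma\rho a_j$ for $j<r$. Equation~\eqref{eq:regular} now implies
Eq.~\eqref{eq:resolved}, and Theorem~\ref{thm:rounds} applies. Finally,
$r\ge\log_2\log_2\rho$ gives $b\le2$.
\end{proof}

For $k=3$ and two rounds, the dimension and depth of G-RIFT, exact sampling
needs $O(\rho^{1/2})$ jobs per round. For precessing black holes, with $k=8$,
three rounds need $O(\rho^{4/7})$. In any fixed dimension, a total of
$O(\log\log\rho)$ extrinsic integrals suffices.

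\subsection{Assessing optimality}

To show that Eq.~\eqref{eq:rate} cannot be improved in general, we consider
nearly linear models with no extrinsic parameters. Let ${\cal F}$ be the set of
smooth maps $f:[0,1]^k\to\R^k$ with
\begin{equation}
|f(\lambda)-\lambda|\le1,\quad \|Df-I\|\le\tfrac12,\quad \|D^2f\|\le1,
\end{equation}
in Euclidean operator norms. The signal is $h=\rho f(\lambda)$ and the prior is
uniform. The largest SNR equals $\rho$ up to a factor bounded in terms of $k$.
These models satisfy Eq.~\eqref{eq:curv} with $t=1$. Because
\begin{equation}
|f(\lambda)-f(\lambda')|\ge\tfrac12|\lambda-\lambda'|,
\label{eq:bilip}
\end{equation}
all their sources are $(\gamma,1)$-regular. Both $c$ and $\gamma$ depend only on
$k$.

An \emph{$(r,N,M)$ scheme}, with $r,N,M\ge1$, is a randomized procedure that
knows $d$ and $\rho$ but not $f$. In each of $r$ rounds it chooses at most $N$
points and learns $f$ and all its derivatives there. It then lists $M$
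candidates. Its output is one of them, selected by any rule, even one that uses
complete knowledge of $f$. Computation is unrestricted. This definition covers
iterated likelihood fits of any form, with or without a final reweighting.

On ${\cal F}$, each of our jobs needs at most one query. Take $\delta=1/32$ in
Corollary~\ref{cor:rate}, make $M=\lceil3(1+32T_0)\rceil$ proposals, and output
the first accepted one, or any one if none is accepted. For large $\rho$, the
mean total variation error is below $1/8+e^{-3}<1/2$ for every $f\in{\cal F}$.
This scheme has bounded $M$, with $N$ given by Eq.~\eqref{eq:rate}.

\begin{theorem}
\label{thm:lower}
Suppose that for every $f\in{\cal F}$, the output of an $(r,N,M)$ scheme has
population-averaged total variation distance at most $1/2$ from the posterior.
Then
\begin{equation}
N\ge(Kr^7)^{-k}\left(\rho^k/M\right)^{1/(2^{r+1}-2)},
\label{eq:lower}
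\end{equation}
where $K$ depends only on $k$.
\end{theorem}

\begin{proof}
Below, $K_1,K_2,\dots\ge1$ depend only on $k$.

\emph{Step 1: a random model.} Choose a smooth bump $\Phi:\R^k\to[0,1]$
supported in the interior of the unit cube. Let it equal one on a concentric
cube, the \emph{plateau}, of volume $1-1/[16(r+1)]$. Its first and second
derivatives can be bounded by $K_1r^2$.

For an integer $b\ge2$, take the nested grids of side $s_j=b^{1-2^j}$, for
$j=0,\dots,r$. Give each cube $Q$ of each grid an independent vector $\xi_Q$,
uniform in $[-1,1]^k$. Writing $s_Q$ for its side and $\lambda_Q$ for its lower
corner, set
\begin{equation}
f(\lambda)=\lambda+\alpha\sum_Qs_Q^2\,
\Phi\Big(\frac{\lambda-\lambda_Q}{s_Q}\Big)\,\xi_Q .
\end{equation}
At most $r+1$ terms contribute at any point. For a suitable
$\alpha=1/(K_2r^3)$, therefore, $f\in{\cal F}$ for every choice of the $\xi_Q$.

Draw $\lambda_*$ uniformly, and let $Q_j$ be the cube of side $s_j$ that
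contains it. With probability at least $15/16$, the point $\lambda_*$ lies in
the plateau of every $Q_j$.

Say that round $j\le r$ \emph{hits} if it queries a point of $Q_j$. Count the
candidate list as round $r+1$, and say that it hits if a candidate lies within
$\Delta=32\sqrt k/\rho$ of $\lambda_*$. In either case, a hit requires one of
$N_j$ points to lie within $t_j$ of $\lambda_*$. Here $(N_j,t_j)=(N,s_j)$ for
$j\le r$, and $(N_{r+1},t_{r+1})=(M,\Delta)$.

\emph{Step 2: hits are unlikely.} Let $E_j$ be the event that the first hit
occurs in round $j$ and that $\lambda_*$ lies in the plateau of $Q_{j-1}$. Fix a
cube $Q$ of side $s=s_{j-1}$. Condition on the noise $z$, on the scheme's random
choices, and on all the vectors except $\xi_Q$. Let $f_Q\in{\cal F}$ be the
model with $\xi_Q$ set to zero, and put $y=f(\lambda_*)$.

Suppose that $E_j$ occurs with $Q_{j-1}=Q$. All earlier queries then lay outside
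$Q$, where $f$ and $f_Q$ agree together with their derivatives. The points of
round $j$ are therefore those that the scheme would choose for the model $f_Q$
and the data $\rho y+z$. Under our conditioning, these form a set $P(y)$ that
depends only on $y$.

For $\lambda_*$ in the plateau of $Q$,
\begin{equation}
y=f_Q(\lambda_*)+\alpha s^2\xi_Q .
\end{equation}
The joint density of $(\lambda_*,y)$ there is at most $(2\alpha s^2)^{-k}$.
Since $f_Q$ is $\frac32$-Lipschitz, $y$ lies in a fixed cube of side $K_3s$. For
each $y$, the points within $t_j$ of $P(y)$ have volume at most $N_j(2t_j)^k$.
Multiplying these bounds and summing over the $s^{-k}$ choices of $Q$ gives
\begin{equation}
\Pr(E_j)\le N_j\left(\frac{K_3t_j}{\alpha s_{j-1}^2}\right)^k .
\end{equation}

For $j\le r$ we have $t_j/s_{j-1}^2=1/b$. Choose
\begin{equation}
b=\big\lceil(K_3/\alpha)(16rN)^{1/k}\big\rceil\le K_4r^4N^{1/k}.
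\label{eq:b}
\end{equation}
Then $\sum_{j\le r}\Pr(E_j)\le1/16$. The probability that any round hits,
including the candidate list, is at most
\begin{equation}
\frac18+M\left(\frac{K_3\Delta}{\alpha s_r^2}\right)^k .
\label{eq:hit}
\end{equation}

\emph{Step 3: an accurate sampler must hit.} Let $\lambda'$ be an exact
posterior draw. Given $f$, the pairs $(\lambda',d)$ and $(\lambda_*,d)$ have the
same distribution. Both $d-\rho f(\lambda')$ and $d-\rho f(\lambda_*)$ are thus
standard normal. Equation~\eqref{eq:bilip} gives
$\E|\lambda'-\lambda_*|\le4\sqrt k/\rho$, so $\lambda'$ lies within $\Delta$ of
$\lambda_*$ with probability at least $7/8$.

Given $f$ and $d$, both $\lambda'$ and the scheme's output are independent of
$\lambda_*$. By the accuracy assumption, the output lies within $\Delta$ of
$\lambda_*$ with probability at least $3/8$. The last term of
Eq.~\eqref{eq:hit} must then be at least $1/4$, so
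\begin{equation}
b^{\,2^{r+1}-2}=s_r^{-2}\ge\frac{\rho}{K_5r^3M^{1/k}} .
\end{equation}
Taking the root and using Eq.~\eqref{eq:b} gives Eq.~\eqref{eq:lower}.
\end{proof}

For fixed $r$ and bounded $M$, Eqs.~\eqref{eq:rate} and \eqref{eq:lower} agree
up to a constant. If $N$ and $M$ grow at most as powers of $\ln\rho$, taking
logarithms in Eq.~\eqref{eq:lower} gives $r\ge(1-o(1))\log_2\log_2\rho$. On this
class, exact sampling therefore needs the same order of work as sampling with
error $1/2$.

The theorem concerns models accessed by evaluation, with two derivatives
controlled. It does not restrict methods that exploit higher smoothness, or that
learn the whole model in advance.

\section{Conclusions}

We have turned the Gaussian approximation of G-RIFT into an exact sampler while
keeping RIFT's rounds of parallel extrinsic integrals. Exactness does not depend
on the SNR, the number of modes, or the absence of precession and higher
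harmonics. One round of $O(\rho^{k/2})$ integrals gives a bounded mean rejection
cost. For regular sources, $r$ rounds need $O(\rho^{k/(2^{r+1}-2)})$ integrals
each, and Theorem~\ref{thm:lower} shows that this trade-off is sharp.

Three limitations remain. First, we count extrinsic integrals, and each of ours
costs more than a standard RIFT integral because it carries waveform
derivatives. Its Monte Carlo error must still be controlled. Second, the
constant in Corollary~\ref{cor:rate} is large when a parameter is barely
measurable, as some spin combinations are. For such events
Theorem~\ref{thm:one}, which allows cells elongated along those directions, is
the relevant bound. Third, the posterior being sampled is that of the assumed
waveform and noise models, and systematic errors in those models are unaffected.

An implementation is needed to find how these operation counts translate into
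seconds. The envelope could also accompany a faster approximate analysis, since
$U_i/Z$ bounds the posterior probability of region $i$ even if that analysis
never visited it.

\end{document}
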